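# The first conformal eigenvalue controls the whole conformal spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kokarev bounded the Laplace eigenvalues of a closed $n$-manifold by its conformal volume in $S^m$, with a constant that grows exponentially in $m$. We remove the dependence on $m$ and replace the conformal volume by a smaller intrinsic invariant: the conformal eigenvalues of every conformal class satisfy $\Lambda_k\le 21\,n\,k^{2/n}\Lambda_1$. The orders in $n$, $k$ and $\Lambda_1$ are optimal. We also answer Kokarev's question on the Reilly inequality for higher eigenvalues.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$, with Laplace eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$. Its conformal eigenvalues are
$$\Lambda_k=\sup_{h\in[g]}\lambda_k(h)\operatorname{Vol}(M,h)^{2/n}.$$
The Li–Yau conformal volume is
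$$V_c=\inf_m V_c(m),\qquad V_c(m)=\inf_\phi\sup_s \operatorname{Vol}\big(M,(s\circ\phi)^*g_{\rm can}\big),$$
where $\phi$ runs over conformal immersions $M\to S^m$ and $s$ over conformal diffeomorphisms of $S^m$.

### Known results

Li–Yau [LY] and El Soufi–Ilias [EI] proved
$$\Lambda_1\le nV_c^{2/n}.\tag{1}$$
Korevaar [Kor] proved $\Lambda_k\le C([g])k^{2/n}$; see also [GNY]. The main theorem of Kokarev [K1] is
$$\Lambda_k\le C(n,m)\,V_c(m)^{2/n}k^{2/n}.\tag{2}$$
Its proof uses the covering constant of $S^m$ and gives $C(n,m)$ of order $n\,9^{12m}$. In particular, (2) gives no bound in terms of $V_c$.

To my knowledge, the dependence on $m$ has been removed only in special cases. For $k=2$ one has $\Lambda_2\le n(2V_c)^{2/n}$, by Karpukhin–Stern [KS] for surfaces and Eddaoudi–Girouard [EG] in general. For minimal submanifolds of spheres there is an $m$-independent bound in terms of their volume; see [K1, §1.2] and [K2].

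There are also bounds by other invariants. Hassannezhad [Ha] proved $\Lambda_k\le A_nV([g])^{2/n}+B_nk^{2/n}$, where $V([g])$ is the infimal volume of a conformal metric with $\mathrm{Ric}\ge-(n-1)$. Orientable surfaces of genus $\gamma$ satisfy $\Lambda_k\le8\pi k\lfloor(\gamma+3)/2\rfloor$ [KNPP].

### New results

**Theorem 1.** *For every closed connected $(M^n,g)$ and every $k\ge1$,*
$$\Lambda_k\le 21\,n\,k^{2/n}\Lambda_1\le 21\,n^2\,(kV_c)^{2/n}.\tag{3}$$
*More generally, for $0\le l<k$,*
$$\Lambda_k\le\big(21\,n\,\Lambda_1+311\,\Lambda_l\big)\Big(\frac{k}{l+1}\Big)^{2/n}.\tag{4}$$

Thus every conformally invariant bound for the first eigenvalue extends to all eigenvalues, with the Weyl exponent. For example, (1) holds with the weakly conformal volume of [K1], so (3) does too. Inequality (4) shows that $k^{-2/n}\Lambda_k$ is nonincreasing up to the factor $21n+311$.

**Theorem 2 (sharpness).**

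*(a) Let $C_n^*$ be the least constant such that $\Lambda_k\le C_n^*k^{2/n}\Lambda_1$ for all $k$ and all conformal classes in dimension $n$. Then*
$$e^{-2}n\le C_n^*\le\big(\tfrac14+o(1)\big)n\qquad(n\to\infty).$$
*The least constant in $\Lambda_k\le C(kV_c)^{2/n}$ lies between $e^{-2}n^2$ and $(\frac14+o(1))n^2$.*

*(b) For all $n,k\ge2$ and $\varepsilon>0$ there are conformal $n$-manifolds with $\Lambda_1$ arbitrarily large and $\Lambda_k\ge(1-\varepsilon)k^{2/n}\Lambda_1$.*

By (b), the product $k^{2/n}\Lambda_1$ cannot be replaced by a sum as in [Ha].

The next result improves the Schrödinger estimate of [K1] in the same way. It allows unbounded potentials of either sign.

**Corollary 3.** *Let $\mathcal V\in L^p(M)$ be real, with $p>n/2$. The number of negative eigenvalues of $-\Delta-\mathcal V$ satisfies*
$$N(\mathcal V)\ge(21\,n\,\Lambda_1)^{-n/2}\operatorname{Vol}(M)^{1-n/2}\Big(\int_M\mathcal V\Big)_+^{n/2}.$$

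For an isometric immersion $M\to\mathbb R^m$, let $H$ be the normalised mean curvature vector and $\overline{|H|^2}$ the average of $|H|^2$. Kokarev proved $\lambda_k\le C(n,m)\,k\,\overline{|H|^2}$ and asked in [K1, §1.3] whether $C(n,m)k$ can be replaced by $C(n)k^{2/n}$. The answer is yes.

**Theorem 4.** *In every codimension and for every $k\ge1$, $\ \lambda_k\le\frac{n(n+4)}4\,k^{2/n}\,\overline{|H|^2}$.*

Theorem 4 is independent of the rest of the paper. It is a short deduction from known universal inequalities, which I have not found recorded.

### Method

The proof of Theorem 1 uses no distance function and no covering argument. Section 2 converts $\Lambda_k$ into sphere-valued test maps. Section 3 uses the maps for $k=1$ as second variations of an entropy functional, and obtains a concentrated function of controlled energy. Section 4 shows that such a function bounds $\lambda_k$.

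Section 3 is the main new step. It was suggested by Eldan's stochastic localisation [El], although the proof is deterministic.

Integrals are over $M$ with respect to $dv_g$ unless stated otherwise. We write
$$\theta=1-\tfrac2n,\qquad D(u)=\int|du|^2,$$
with the convention $x^0=1$. We often use $y^\theta\le\theta y+1-\theta$ for $y\ge0$.

## 2. Sphere-valued test maps

Let $\mathcal S$ be the set of maps $F=(F_j)_{j\ge0}\in H^1(M;\ell^2)$ with $|F|=1$ almost everywhere. Since $\langle F,dF\rangle=0$,
$$\sum_j|d(fF_j)|^2=|df|^2+f^2|dF|^2\qquad(f\in H^1\cap L^\infty).\tag{5}$$

**Proposition 5.** *For any $k\ge0$ and $\eta_1,\dots,\eta_k\in L^\infty(M)$ there is $F\in\mathcal S$ with*
$$\int F\eta_i=0\quad(1\le i\le k),\qquad\int|dF|^n\le\Lambda_k^{n/2}.$$

By Hölder's inequality for the measure $w\,dv_g$, such a map satisfies
$$\int w|dF|^2\le\Lambda_k\|w\|_\infty^{2/n}\Big(\int w\Big)^{\theta}\qquad(0\le w\in L^\infty).\tag{6}$$

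Proposition 5 is a converse to Hersch's trick. It is closely related to the min-max characterisation of Karpukhin–Stern [KS] and to Vinokurov's identification of $\Lambda_k$ with a two-weight supremum [V]. The direct proof below borrows compactness modulo isometries of $\ell^2$ from [V] and variation in an extra coordinate from [KS]. Obtaining positivity by a maximisation is in the spirit of [GNS].

To *rotate* $F\in\mathcal S$ means to compose it with a linear isometry from the closed span of its essential range into $\ell^2$.

**Lemma 6.** *A sequence in $\mathcal S$ with bounded Dirichlet energy has a subsequence which, after rotations, converges to an element of $\mathcal S$ strongly in $L^2$ and weakly in $H^1$.*

*Proof.* Expand each map as $F=\sum_iv_i\varphi_i$, where $(\varphi_i)$ is an orthonormal Laplace eigenbasis and $v_i\in\ell^2$. By Gram–Schmidt we can rotate $F$ so that each $v_i$ lies in the span of the first $i+1$ coordinate vectors. Each coefficient then stays in a bounded finite-dimensional set, and $\sum_{i\ge I}|v_i|^2\le\lambda_I^{-1}\int|dF|^2$. A diagonal argument finishes the proof. ∎

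**Lemma 7.** *Let $\beta,\psi_1,\dots,\psi_k\in L^\infty$ with $\beta\ge0$. Suppose that $\int\beta f^2\le\int\beta^\theta|df|^2$ for all $f$ in*
$$X=\Big\{f\in H^1:\int f\psi_i=0\text{ for all }i\Big\}.$$
*Then $\int\beta\le\Lambda_k^{n/2}$.*

*Proof.* Suppose not. Then $\int\beta>0$ and $\tau:=\Lambda_k(\int\beta)^{-2/n}<1$.

Fix $\delta>0$. Choose smooth $\beta_\nu\to\beta+\delta$ almost everywhere, with $\delta\le\beta_\nu\le\|\beta\|_\infty+\delta$. The span of the first $k+1$ eigenfunctions of the metric $\beta_\nu^{2/n}g$ contains some $f_\nu\in X$ with $\int f_\nu^2=1$. It satisfies
$$\int\beta_\nu^\theta|df_\nu|^2\le\Lambda_k\Big(\int\beta_\nu\Big)^{-2/n}\int\beta_\nu f_\nu^2 .$$
So $(f_\nu)$ is bounded in $H^1$. A weak subsequential limit $f^\delta\in X$ has $\|f^\delta\|_2=1$, and
$$I:=\int(\beta+\delta)^\theta|df^\delta|^2\le\tau\int(\beta+\delta)(f^\delta)^2\le\tau I+\delta .$$
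Hence $I\le\delta/(1-\tau)$. It follows that $D(f^\delta)\le\delta^{2/n}/(1-\tau)$ and $\int\beta(f^\delta)^2\le\delta/(1-\tau)$.

As $\delta\to0$, a subsequence of $f^\delta$ therefore converges in $L^2$ to a nonzero constant, and we get $\int\beta=0$. This is a contradiction. ∎

*Proof of Proposition 5.* For $k=0$ take $F$ constant. Let $k\ge1$, and recall that $\Lambda_k<\infty$. (For (3) we need only $k=1$, where finiteness follows from (1).)

For integers $N\ge1$ put
$$G_N(s)=\int_0^s\min(N,\sigma^{n/2-1})\,d\sigma .$$
This function is convex, nondecreasing, Lipschitz and $C^1$. It satisfies $G_N(s)\ge s-1$, and $G_N(s)\uparrow\frac2ns^{n/2}$ as $N\to\infty$. For $F\in\mathcal S$ and $\psi=(\psi_1,\dots,\psi_k)$ define
$$\Phi_N(F,\psi)=\int G_N(|dF|^2)+\sum_i\Big|\int F\psi_i\Big|^2,\qquad
\gamma_N=\max_{\|\psi_i\|_\infty\le N}\ \min_{F\in\mathcal S}\Phi_N(F,\psi).$$
The functional is invariant under rotations, so the minimum exists by Lemma 6 and weak lower semicontinuity. For fixed $F$, the operator $\psi_i\mapsto\int F\psi_i$ is Hilbert–Schmidt from $L^2$ to $\ell^2$. Hence $\min_F\Phi_N(F,\cdot)$ is weakly upper semicontinuous on the weakly compact set of admissible $\psi$, and the maximum exists. The sequence $\gamma_N$ is nondecreasing.

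Fix $N$ and a maximising $\psi$. For $F\in\mathcal S$ define the rotation-invariant function
$$\omega_F=\sum_i\psi_i\Big\langle F,\int F\psi_i\Big\rangle,\qquad\text{so that}\qquad\int\omega_F=\sum_i\Big|\int F\psi_i\Big|^2 .$$

**Step 1: some minimiser $F$ of $\Phi_N(\cdot,\psi)$ has $\omega_F\ge0$.**

Let $\Omega$ be the set of functions $\omega_F$ with $F$ a minimiser. It is compact in $L^1$ by Lemma 6. It is also convex. Indeed, for $F=\sqrt\tau F'\oplus\sqrt{1-\tau}F''$, both $|dF|^2$ and $\omega_F$ are the corresponding convex combinations, and $G_N$ is convex.

Suppose $\Omega$ misses the cone of nonnegative functions. By Hahn–Banach there is $\chi$ with $0\le\chi\le1$ and $\int\chi\omega<0$ for all $\omega\in\Omega$. For $0<\varepsilon<1$, let $F^\varepsilon$ minimise $\Phi_N(\cdot,(1-\varepsilon\chi)\psi)$. Then
$$\Phi_N(F^\varepsilon,\psi)-2\varepsilon\int\chi\omega_{F^\varepsilon}+\varepsilon^2\sum_i\Big|\int F^\varepsilon\chi\psi_i\Big|^2
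=\Phi_N\big(F^\varepsilon,(1-\varepsilon\chi)\psi\big)\le\gamma_N\le\Phi_N(F^\varepsilon,\psi).$$
Thus $\int\chi\omega_{F^\varepsilon}\ge0$ and $\Phi_N(F^\varepsilon,\psi)\le\gamma_N+O(\varepsilon)$. As $\varepsilon\to0$, Lemma 6 gives a minimiser $F$ with $\int\chi\omega_F\ge0$, a contradiction.

**Step 2: $\gamma_N\le\Lambda_k^{n/2}$.**

For the minimiser of Step 1 set
$$\alpha_N=G_N'(|dF|^2)=\min(N,|dF|^{n-2}),\qquad\beta_N=\alpha_N|dF|^2+\omega_F,\qquad B_N=\int\beta_N .$$
For smooth $f$ and small $\varepsilon\ge0$, the map $\sqrt\varepsilon f\oplus\sqrt{1-\varepsilon f^2}\,F$ lies in $\mathcal S$. Its energy density is
$$(1-\varepsilon f^2)|dF|^2+\frac{\varepsilon|df|^2}{1-\varepsilon f^2}.$$
The derivative of $\Phi_N$ along this family at $\varepsilon=0^+$ is nonnegative, which gives
$$\int\beta_Nf^2\le\int\alpha_N|df|^2+\sum_i\Big(\int f\psi_i\Big)^2.\tag{7}$$
By density and Fatou's lemma, (7) holds for all $f\in H^1$.

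Since $\omega_F\ge0$, we have $\alpha_N\le\beta_N^\theta$. Since $\alpha_N$ is bounded, also $\alpha_N\le\min(\beta_N,L)^\theta$ for all large $L$. Apply Lemma 7 to $\min(\beta_N,L)$ and let $L\to\infty$. Together with $G_N(s)\le sG_N'(s)$, this gives
$$\gamma_N\le B_N\le\Lambda_k^{n/2}.\tag{8}$$

**Step 3: the proposition holds with $\Gamma:=\frac n2\lim\gamma_N$ in place of $\Lambda_k^{n/2}$.**

We may assume $|\eta_i|\le1$. Minimisers $F^N$ of $\Phi_N(\cdot,N\eta)$ satisfy
$$\int G_N(|dF^N|^2)+N^2\sum_i\Big|\int F^N\eta_i\Big|^2\le\tfrac2n\Gamma .$$
A limit $F$ given by Lemma 6 has $\int F\eta_i=0$ and $\int G_L(|dF|^2)\le\frac2n\Gamma$ for every $L$. Hence $\int|dF|^n\le\Gamma$.

**Step 4: $\Gamma\le\Lambda_k^{n/2}$.**

For $n=2$ this is (8). Let $n\ge3$ and $q=1/\theta$, and assume $\Gamma>0$.

Apply Step 3 with $\eta=\psi$. Insert the components of the resulting map into (7) and sum. Hölder's inequality gives $B_N\le\Gamma^{2/n}\|\alpha_N\|_q$. Since $G_N(s)=sG_N'(s)-G_N'(s)^q/q$, we obtain
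$$\gamma_N=B_N-\frac1q\int\alpha_N^q\le B_N-\frac1qB_N^q\,\Gamma^{1-q}.$$
So any limit point $x$ of the bounded sequence $B_N/\Gamma$ satisfies $1-1/q\le x-x^q/q$. The right side attains its maximum $1-1/q$ only at $x=1$. Hence $B_N\to\Gamma$, and (8) completes the proof. ∎

## 3. Localisation

In this section $\operatorname{Vol}(M)=1$, and $\rho$ is a smooth positive function with $\int\rho=1$. For $t\ge0$ let
$$\mathcal U_t=\Big\{u\in H^1:\ 0\le u\le e^{t/2},\ \int u^2\rho=1\Big\}.$$
These sets increase with $t$ and contain the constant $1$. For $u\in\mathcal U_t$ put
$$z=z_t(u)=t-\log u^2\ \ge0 .$$
Products $u^2z$ and $u^2z^2$ are taken to be zero where $u=0$.

When $t$ is large and $z$ is moderate on most of the mass of $u^2$, the function $u$ is concentrated on a set of small volume. The next lemma bounds the second moment of $z$ at a minimiser.

**Lemma 8.** *Let $a>0$, $b\ge0$ and $c_0\in\mathbb R$. The functional $aD(u)+b\int u^2z+c_0\int u^2$ attains its minimum on $\mathcal U_t$. At any minimiser, $Z=\int u^2z^2$ satisfies*
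$$\frac b2Z\le aD(u)+\frac a4\Lambda_1\,(4e^{t-2})^{2/n}Z^\theta .\tag{9}$$

*Proof.* A minimiser $u$ exists by the direct method and Rellich's theorem.

Fix $L\ge1$ and let $h=\min(z,L)$. This is a Lipschitz function of $u$, so $h\in H^1\cap L^\infty$, and $u|dh|\le2|du|$. Take $F$ from Proposition 5 with $k=1$ and $\eta_1=hu^2\rho$. Fix $j$, and for $0<\varepsilon<1/L$ set
$$f=hF_j,\qquad u_\pm=u\sqrt{1\pm\varepsilon f}.$$
Then $\int u_\pm^2\rho=1$. Where $u>0$ we have $u_\pm^2\le u^2(1+z)\le u^2e^z=e^t$. So $u_\pm\in\mathcal U_t$.

We have $\frac12(u_+^2+u_-^2)=u^2$, and direct computation gives
$$\tfrac12\big(D(u_+)+D(u_-)\big)=D(u)+\frac{\varepsilon^2}4\int\frac{u^2|df|^2}{1-\varepsilon^2f^2}.$$
Since $(1+x)\log(1+x)+(1-x)\log(1-x)\ge x^2$ for $|x|<1$,
$$\frac12\sum_\pm\int u_\pm^2\,z_t(u_\pm)\le\int u^2z-\frac{\varepsilon^2}2\int u^2f^2 .$$
Use the minimality of $u$, divide by $\varepsilon^2$ and let $\varepsilon\to0$. This yields
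$$\frac b2\int u^2f^2\le\frac a4\int u^2|df|^2.$$
Now sum over $j$ using (5):
$$\frac b2\int u^2h^2\le\frac a4\int u^2\big(|dh|^2+h^2|dF|^2\big)\le aD(u)+\frac a4\int u^2z^2|dF|^2 .$$
Finally, $u^2z^2=e^tz^2e^{-z}\le4e^{t-2}$. Apply (6) with $w=u^2z^2$, and then let $L\to\infty$. ∎

**Proposition 9.** *Let $T>0$ and $r>\sqrt n$, and put*
$$P=\Lambda_1e^{2T/n}\Big(\frac2{er}\Big)^{4/n},\qquad E=\frac{nr^2}{4(r^2-n)}\,P .$$
*For every $B\ge P/2$ and $A\in\mathbb R$ there is $u\in\mathcal U_T$ with*
$$D(u)+B\int u^2(z_T-r)+A\Big(1-\int u^2\Big)\le E .\tag{10}$$

*Proof.* Let $\delta=2/n-2/r^2>0$. On $[0,T]$ define
$$a(t)=e^{2(T-t)/r^2},\qquad p(t)=\tfrac12a(t)\Lambda_1e^{2t/n}\Big(\frac2{er}\Big)^{4/n}=\tfrac12Pe^{-\delta(T-t)} .$$
Define $b$ and $c$ by
$$b'=\tfrac2r(b-\theta p),\quad b(T)=B,\qquad c'=\theta p,\quad c(T)=A .$$
Because $p'\ge0$, the function $e^{-2t/r}(b-\theta p)$ is nonincreasing. It is nonnegative at $T$. Hence $b\ge\theta p\ge0$ on $[0,T]$.

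Consider
$$J_t(u)=a(t)D(u)+b(t)\int u^2(z_t-r)-c(t)\int u^2,\qquad j(t)=\min_{\mathcal U_t}J_t ,$$
and let $u_t$ be a minimiser. Apply Lemma 8, write $Z=r^2y$, and multiply (9) by $2/r^2$. This gives $by\le-a'D(u_t)+py^\theta$, and therefore
$$a'D(u_t)\le(1-\theta)p-(b-\theta p)\int u_t^2\,\frac{z^2}{r^2}.$$
Differentiate $J_s(u_t)$ in $s$, keeping $u_t$ fixed. Since $\partial_sz_s=1$,
$$
\begin{aligned}
\frac{\partial}{\partial s}\Big|_{s=t}J_s(u_t)&=a'D(u_t)+(b-\theta p)\int u_t^2\Big(\frac2r(z-r)+1\Big)\\
&\le(1-\theta)p-(b-\theta p)\int u_t^2\Big(\frac zr-1\Big)^2\\
&\le(1-\theta)\,p(t).
\end{aligned}
$$

The functions $u_t$ are uniformly bounded. So are their energies, because $a\ge1$ and $J_t(u_t)\le J_t(1)$. Hence $\partial_s^2J_s(u_t)$ is bounded uniformly for $0\le t\le s\le T$. Since $u_t\in\mathcal U_s$, Taylor's formula gives
$$j(s)\le J_s(u_t)\le j(t)+(1-\theta)p(t)(s-t)+C(s-t)^2 .$$
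Summing over partitions of $[0,T]$ with mesh tending to zero, we get $j(T)\le j(0)+(1-\theta)\int_0^Tp$. Also
$$j(0)\le J_0(1)=-rb(0)-c(0)\le-A+\theta\int_0^Tp .$$
Thus $j(T)+A\le\int_0^Tp\le P/(2\delta)=E$. This is (10) for $u=u_T$. ∎

## 4. Proof of Theorem 1 and Corollary 3

We prove a bound with two free parameters. For $0\le l<k$, $r>\sqrt n$ and $r<R\le r+n/2$, we claim that
$$\Lambda_k\le\frac{R\,(4e^R)^{2/n}}{(R-r)(1-e^{-R/2})}\left[\frac{nr^2}{4(r^2-n)}\Big(\frac2{er}\Big)^{4/n}\Lambda_1+\Lambda_l\right]\Big(\frac k{l+1}\Big)^{2/n}.\tag{11}$$

Let $g$ be any metric of volume one in the conformal class. Let $\mathcal E$ be the span of orthonormal eigenfunctions for $\lambda_0,\dots,\lambda_{k-1}$, and let $\Pi$ be the $L^2$ projection onto $\mathcal E$. Put
$$\rho=\frac1k\sum_{i=0}^{k-1}\varphi_i^2,$$
where $(\varphi_i)$ is any orthonormal basis of $\mathcal E$. This does not depend on the basis. It has integral one, and it is positive because $\mathcal E$ contains the constants. Set
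$$\kappa=\frac k{l+1}\ge1,\qquad e^T=4\kappa e^R,\qquad Q=\Lambda_le^{2T/n},\qquad B=\frac{1-e^{-R/2}}R\,\lambda_k(g).$$

**Lemma 10.** *Every $u\in\mathcal U_T$ satisfies*
$$B\int u^2(R-z_T)\le D(u)+Q-\theta Q\Big(1-\int u^2\Big).\tag{12}$$

*Proof.* The quadratic form $\varphi\mapsto\int u^2\varphi^2$ on $\mathcal E$ is nonnegative and has trace $k\int u^2\rho=k$. Choose the basis $(\varphi_i)$ to diagonalise it, with nonincreasing diagonal entries. Then
$$\int u^2\varphi^2\le\kappa\int\varphi^2\qquad\text{for }\varphi\in\mathcal E':=\operatorname{span}(\varphi_l,\dots,\varphi_{k-1}).$$

Let $U=(u-\sqrt\kappa)_+$. Take $F$ from Proposition 5 for the $l$ functions $U\varphi_0,\dots,U\varphi_{l-1}$. For $f=UF_j$ we then have $\Pi f\in\mathcal E'$. By Cauchy–Schwarz,
$$\|\Pi f\|_2^2=\int f\,\Pi f\le\Big(\int\frac{f^2}{u^2}\Big)^{1/2}\sqrt\kappa\,\|\Pi f\|_2 .$$
Here and below, integrands containing $f$ or $U$ are zero where $U=0$. Consequently
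$$D(f)\ge\lambda_k\big(\|f\|_2^2-\|\Pi f\|_2^2\big)\ge\lambda_k\int f^2\Big(1-\frac\kappa{u^2}\Big).$$
Sum over $j$ and use (5), (6) and $U^2\le u^2\le e^T$:
$$\lambda_k\int U^2\Big(1-\frac\kappa{u^2}\Big)\le D(u)+Q\Big(\int u^2\Big)^\theta\le D(u)+Q-\theta Q\Big(1-\int u^2\Big).$$

It remains to bound the left side from below. Where $u>0$, put $s=\sqrt\kappa/u=\frac12e^{(z-R)/2}$. For $s\le1$ we have
$$(1-s)^2(1-s^2)=1-2s+2s^3-s^4\ge(1-2s)_+,$$
while for $s\ge1$ both $U$ and $(1-2s)_+$ vanish. Hence
$$U^2\Big(1-\frac\kappa{u^2}\Big)\ge u^2\big(1-e^{(z-R)/2}\big)_+\ge u^2\,(1-e^{-R/2})\Big(1-\frac zR\Big).$$
The last inequality holds by concavity for $0\le z\le R$, and its right side is negative for $z>R$. This proves (12). ∎

*Proof of (11).* With $P$ and $E$ as in Proposition 9, we show that
$$B(R-r)\le E+Q.\tag{13}$$
If $B<P/2$, then $B(R-r)\le nP/4\le E$. Otherwise apply Proposition 9 with $A=B(R-r)-\theta Q$. For the resulting $u$, inequality (12) rearranges to
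$$B(R-r)\le Q+D(u)+B\int u^2(z_T-r)+A\Big(1-\int u^2\Big),$$
and (10) gives (13). Substituting the definitions of $B$, $E$ and $Q$, and taking the supremum over $g$, gives (11). ∎

*Proof of Theorem 1.* Take $r=n$ and $R=3n/2$ in (11). The coefficient of $\Lambda_l\,\kappa^{2/n}$ is
$$\frac{3e^3\,4^{2/n}}{1-e^{-3n/4}}\le\frac{12e^3}{1-e^{-3/2}}<311 .$$
The coefficient of $n\Lambda_1\kappa^{2/n}$ is
$$\frac{3e^3}{4(1-e^{-3n/4})}\cdot\frac n{n-1}\Big(\frac4{en}\Big)^{4/n}.$$
For $n=2$ it equals $6e/(1-e^{-3/2})=20.99\ldots<21$. For $n\ge3$ the first factor is less than $17$, and the remaining product is at most $e^{3/(2n)}2^{-4/n}<1$.

This proves (4). Taking $l=0$, where $\Lambda_0=0$, and using (1) gives (3). ∎

*Proof of Corollary 3.* Let $k=N(\mathcal V)$. The $k$ eigenfunctions with negative eigenvalues are bounded, by elliptic regularity, since $p>n/2$. Take $F$ from Proposition 5 orthogonal to them. Then $\int\mathcal VF_j^2\le D(F_j)$ for each $j$. Summing, and using (6) and (3),
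$$\int\mathcal V\le\Lambda_k\operatorname{Vol}(M)^\theta\le21\,n\,\Lambda_1k^{2/n}\operatorname{Vol}(M)^\theta .\qquad∎$$

## 5. Proof of Theorem 2

**(a)** In (11) take $l=0$, $r=n^{2/3}$ and $R=r+\frac12n^{5/6}$. The factor in front of the bracket tends to $1$, as do $r^2/(r^2-n)$ and $(2/(er))^{4/n}$. Hence $C_n^*\le(\frac14+o(1))n$, and (1) gives the corresponding bound for $V_c$.

On the round sphere, $V_c=\operatorname{Vol}(S^n)$ and $\Lambda_1=n\operatorname{Vol}(S^n)^{2/n}$ by [EI]. Weyl's law gives
$$k^{-2/n}\lambda_k(S^n)\to(n!/2)^{2/n}\ge n^2/e^2 .$$
Both lower bounds follow.

**(b)** In every dimension there are closed manifolds with $\lambda_1\operatorname{Vol}^{2/n}$ arbitrarily large, by [BBD] for $n=2$ and [CD] for $n\ge3$. Choose $(M,g)$ of volume one with $\lambda_1(g)$ large and
$$\lambda_1(g)>(1-\varepsilon)\Lambda_1(M).$$
Both sides vary continuously under $C^0$-small changes of $g$. So we may assume that $g$ is flat on two disjoint balls of some radius $r_0$.

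For small $s>0$, form a chain $M_s$ of $k$ copies of $M$ as follows. To join consecutive copies, use one flat ball in each, delete $\{|x|\le s^2/r_0\}$ from both, and identify the annuli $\{s^2/r_0<|x|<r_0\}$ by the inversion $x\mapsto s^2x/|x|^2$. This defines a smooth conformal structure on $M_s$. All limits below are as $s\to0$.

*Lower bound for $\Lambda_k$.* The spheres $|x|=s$ cut $M_s$ into $k$ pieces. Give each piece the metric $g$. The resulting metric is continuous, so it is a uniform limit of smooth metrics in the conformal class. Its volume tends to $k$.

The first positive Neumann eigenvalue of each piece is at least $\lambda_1(g)-o(1)$. This standard fact follows by extending eigenfunctions across the holes with uniformly bounded $H^1$ norm and passing to a weak limit. Neumann bracketing now gives
$$\Lambda_k(M_s)\ge(\lambda_1(g)-o(1))\,k^{2/n}.\tag{14}$$

*Upper bound for $\Lambda_1$.* Let $\tau:M_s\to[1,k]$ equal $i$ on the $i$-th copy outside the annuli, and be affine in $\log|x|$ on each annulus. Its conformally invariant energy satisfies
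$$\int|d\tau|^n=O\big(\log(r_0/s)^{1-n}\big)\to0 .$$

Let $h$ be a conformal metric of volume one on $M_s$ with $\lambda_1(h)\ge\Lambda_1(M)$. By the Poincaré and Hölder inequalities, the variance of $\tau$ with respect to $dv_h$ is $o(1)$, uniformly in $h$. Choose an integer $i$ within $1/2$ of the mean of $\tau$. Let $\chi$ be the piecewise linear function of $\tau$ that equals $1$ for $|\tau-i|\le2/3$ and $0$ for $|\tau-i|\ge5/6$. Then
$$\int\chi^2dv_h=1-o(1),\qquad\int|d\chi|_h^2\,dv_h=o(1).$$

The set $\{|\tau-i|<1\}$ is conformally an open subset of $M$. So Proposition 5, applied on $M$, gives $F$ with $\int\chi F\,dv_h=0$ and $n$-energy at most $\Lambda_1(M)^{n/2}$. Use the functions $\chi F_j$ as test functions on $M_s$. By (5) and Hölder's inequality,
$$\lambda_1(h)\,(1-o(1))\le\Lambda_1(M)+o(1).$$
Therefore $\Lambda_1(M_s)\le\Lambda_1(M)+o(1)$.

Together with (14), this gives $\Lambda_k(M_s)\ge(1-\varepsilon)k^{2/n}\Lambda_1(M_s)$ for small $s$. By (3) and (14), $\Lambda_1(M_s)\ge(\lambda_1(g)-o(1))/(21n)$, which can be made arbitrarily large. ∎

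## 6. Proof of Theorem 4

We use two published results.

1. **El Soufi–Harrell–Ilias [EHI, Theorem 2.1].** Let a closed manifold $M^n$ be isometrically immersed in $\mathbb R^m$, and let $q$ be a bounded potential. Let $\mu_1\le\mu_2\le\dots$ be the eigenvalues of $-\Delta+q$, with orthonormal eigenfunctions $u_i$. Then for all $k\ge1$,
$$\sum_{i=1}^k(\mu_{k+1}-\mu_i)^2\le\frac4n\sum_{i=1}^k(\mu_{k+1}-\mu_i)(\mu_i+\delta_i),\qquad\delta_i=\int\Big(\frac{n^2|H|^2}4-q\Big)u_i^2 .$$

2. **Cheng–Yang [CY, Corollary 2.1].** If a positive nondecreasing sequence satisfies these inequalities for all $k$ with every $\delta_i=0$, then $\mu_{k+1}\le(1+\frac4n)k^{2/n}\mu_1$.

Choose $q=n^2|H|^2/4$, the potential singled out by Harrell [Hr]. Then every $\delta_i$ vanishes. Also $\mu_1>0$, since $H\not\equiv0$ on a closed submanifold of $\mathbb R^m$.

The constant test function gives $\mu_1\le\frac{n^2}4\overline{|H|^2}$. Since $q\ge0$, the min-max principle gives $\lambda_k\le\mu_{k+1}$. Hence
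$$\lambda_k\le\Big(1+\frac4n\Big)k^{2/n}\,\frac{n^2}4\,\overline{|H|^2}=\frac{n(n+4)}4\,k^{2/n}\,\overline{|H|^2}.\qquad∎$$
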